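\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tail}{\operatorname{tail}}

\title{Minimax Inference for Heterogeneous Graphical Models\\ from Short Scans of Many Subjects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Multi-subject neuroimaging studies ask whether two brain regions are directly connected on average in a population where every subject has a different network. Existing guarantees either assume that the subject-specific edge weights are mean independent of the observed signals, or need scans that lengthen with the number of subjects. We remove both requirements. In our model the $n$ precision matrices are drawn from an arbitrary distribution with bounded spectrum, and each subject provides two runs of length $m$ with unknown temporal covariances. Suppose the subjects share an unknown graph on $p$ nodes with degree $s\le p^\nu$, $\nu<1/2$, and $m\ge Cs$. We show that the minimax risk for a population edge with between-subject standard deviation $\tau$ is of order
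\[
\frac{\tau}{\sqrt n}+\frac1{\sqrt{nm}}+\frac sm\Big(\sqrt{\frac{\log p}{n}}+\frac{\log p}{n}\Big),
\]
truncated at one. A tuning-free polynomial-time estimator attains this rate and gives valid $t$-tests. For $\tau\asymp1$ and $n\ge\log p$, the root-$n$ rate is therefore attainable if and only if $m\gtrsim s\sqrt{\log p}$, however large $n$ is. With fewer than $s$ observations per subject, the population graph is not identified, even if it is known to have at most one edge.
\end{abstract}

\section{Introduction}

Studies such as the Human Connectome Project (Van Essen et al., 2013) record resting-state functional magnetic resonance imaging (fMRI) signals at $p$ brain regions for each of $n$ subjects. A basic use of these data is to decide which regions are directly connected in a population. Each subject has a different network, and each is scanned for a limited time, so the number $m$ of observations in a run may be smaller than $p$. How long must each subject be scanned for valid inference on the population network, and does the answer depend on $n$?

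Gaussian graphical models express direct connectivity through the nonzero entries of a precision matrix. For one subject, the graph can be estimated by neighborhood selection (Meinshausen and B\"uhlmann, 2006) or the graphical lasso (Friedman et al., 2008). The limits of inference are also known. If the graph has degree $s\le p^\nu$ with $\nu<1/2$, the minimax rate for an edge is $m^{-1/2}+s\log p/m$ (Ren et al., 2015).

Three approaches have been taken to many subjects. \emph{Two-stage methods} fit each subject separately and then combine the fits (Narayan and Allen, 2016; Qiu and Zhou, 2022). Averaging de-biased estimates leaves the bias bound $s\log p/m$ unchanged, so root-$n$ inference by this route is guaranteed only for $m\gg\sqrt n\,s\log p$.

\emph{Joint methods} assume that the subjects share a sparse graph and differ in their edge weights (Guo et al., 2011; Danaher et al., 2014). Tran et al.\ (2020) and Zhang et al.\ (2021) recover such a graph from few observations per subject. They need minimum signal conditions, and they do not address inference. The closest inferential result is that of Ren et al.\ (2019). In our notation, they assume $s(n+\log p)=o(m)$ and bound the remainder of an average over subjects by $s(1+\log p/n)/m$. They also study the minimal sample size for their test. Their remainder does not vanish as subjects are added.

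\emph{Mixed model methods} were proposed by Yue, Lila and Shojaie (2024), building on Li et al.\ (2022). They treat each nodewise regression as a linear mixed model with high-dimensional fixed and random effects, and prove asymptotic normality of a de-biased estimator when $p\log p=o(mn)$, among other conditions. Their theory assumes that the random effects have mean zero given the signals at the other nodes. The random effects and the law of those signals are, however, determined by the same precision matrix. The authors leave open which joint distributions satisfy the assumption, and they examine a joint model by simulation.

A two-node example shows that the assumption matters. Let $\Sigma^i_{1,1}=1$, and let $(\Sigma^i_{2,2},\Sigma^i_{1,2})$ equal $(1,-1/4)$ or $(2,1/2)$ with equal probability. The coefficient of node 2 in the regression of node 1 is $\mp1/4$, so the population edge is zero. With two nodes the de-biased mixed model estimator reduces to pooled least squares. For every $m$ it converges to $\E\Sigma^i_{1,2}/\E\Sigma^i_{2,2}=1/12$.

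In this paper we determine what can be inferred about the same population edge under a joint model, with no such assumption. Our main result is the minimax rate displayed in the abstract, and more generally the rate for an arbitrary profile of edge strengths. The price of not knowing the graph is $(s/m)\sqrt{\log p/n}$ when $n\ge\log p$. This decreases with $n$ exactly as fast as the standard error does, so the required scan length does not depend on $n$. Two further results locate a transition where the scan length is of order $s$. With $m\ge Cs$, the whole population network can be estimated in the maximum norm at the rate that would hold if every subject's network were observed. With fewer than $s$ observations per subject, it is not identified.

Section~\ref{sec:method} describes the model and the method. Section~\ref{sec:theory} states the results, and Section~\ref{sec:disc} discusses their scope. All proofs are in the appendices.

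\section{Method}\label{sec:method}

\subsection{Notation and problem setup}

Write $[p]=\{1,\dots,p\}$, with $p\ge4$. For a data matrix $Y$, $Y_j$ is its $j$th column, $Y_S$ is the matrix of columns in $S$, and $P_S^\perp$ projects onto the orthogonal complement of their span. The matrix normal law $\mathrm{MN}(0,R,\Sigma)$ is the law of $R^{1/2}Z\Sigma^{1/2}$, where $Z$ has independent standard normal entries. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_F$ is the Frobenius norm.

Subject $i$ has a precision matrix $\Omega^i=(\Sigma^i)^{-1}$ and two $m\times m$ temporal covariance matrices $R^{i,1},R^{i,2}$. These latent triples are independent draws from an unknown law, and the three matrices may depend on one another in any way. Given all the triples, we observe independent runs
\[
Y^{i,a}\sim\mathrm{MN}(0,R^{i,a},\Sigma^i),\qquad i=1,\dots,n,\quad a=1,2 .
\]
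A single scan with independent time points is covered by cutting it in half. Remark~\ref{rem:single} treats a single scan with temporal dependence.

Following Yue et al.\ (2024), the subject-level edge, the population edge and the between-subject variance are
\[
b^i_{j,k}=-\Omega^i_{j,k}/\Omega^i_{j,j},\qquad b_{j,k}=\E\,b^i_{j,k},\qquad \tau_{j,k}^2=\operatorname{Var}(b^i_{j,k}).
\]
The \emph{population graph} joins $j$ and $k$ if $b_{j,k}$ or $b_{k,j}$ is nonzero. The \emph{shared graph} joins them if $\Omega^i_{j,k}\ne0$ with positive probability. It contains the population graph together with all edges that carry a random effect. The degree of a graph means its maximum degree.

\subsection{Neighborhood selection by pooled forward regression}

Selection uses the first runs only. For node $j$, start from $S_0=\emptyset$ and set $S_{t+1}=S_t\cup\{l_t\}$, where $l_t\notin S_t\cup\{j\}$ minimizes
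\[
\sum_{i=1}^n\log\big\|P^\perp_{S_t\cup\{l\}}Y^{i,1}_j\big\|^2
\]
over $l$, with ties broken by index. Each projection is computed from the subject's own first run. Stop after $\min(\lfloor m/4\rfloor,p-1)$ steps and call the result $\hat S_j$. With Gram--Schmidt updates this costs $O(nm^2p)$ operations.

Simultaneous forward selection is a known device in multi-task regression (Kolar and Xing, 2010). The logarithm is useful here because the expected criterion splits into a term that depends only on $\Sigma^i$ and a term that depends only on $R^{i,1}$ and the size of the set. The temporal covariance therefore favors no candidate over another. We do not try to remove false selections, since they inflate the variance in the next step by at most a constant factor.

\subsection{Inference based on subject-level least squares}

For a pair $(j,k)$, take $(\hat S_j\cup\hat S_k)\setminus\{j,k\}$ and add unused nodes other than $j,k$, in order of index, until it has size $q=\min(2\lfloor m/4\rfloor,p-2)$. Call this set $T_{j,k}$. Let $\hat b^i_{j,k}$ be the coefficient of $Y_k^{i,2}$ in the least squares regression of $Y^{i,2}_j$ on $Y^{i,2}_k$ and $Y^{i,2}_{T_{j,k}}$. Define
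\[
\hat b_{j,k}=\frac1n\sum_{i=1}^n\hat b^i_{j,k},\qquad
\hat V_{j,k}=\frac1{n-1}\sum_{i=1}^n(\hat b^i_{j,k}-\hat b_{j,k})^2 .
\]
The confidence interval is $\hat b_{j,k}\pm z_{1-\alpha/2}(\hat V_{j,k}/n)^{1/2}$, where $z_{1-\alpha/2}$ is the standard normal quantile.

Taking the union of two neighborhoods is the double selection idea of Belloni et al.\ (2014). Averaging unit-level least squares fits is the mean group estimator of panel data econometrics (Chamberlain, 1992; Pesaran and Smith, 1995). Because nothing is shrunk, the only bias comes from omitted nodes.

\section{Theoretical results}\label{sec:theory}

\begin{assumption}\label{a1}
For a constant $M\ge2$, all eigenvalues of $\Omega^i$, $R^{i,1}$ and $R^{i,2}$ lie in $[1/M,M]$ almost surely.
\end{assumption}

Positive constants $c,C,c_0,\dots$, and those implied by $\asymp$, depend only on $M$ and, in lower bounds, on $\nu$. The values of $c$ and $C$ may change between occurrences.

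\subsection{Minimax estimation of a population edge}

The \emph{profile} of the pair $(j,k)$ is the sequence $v_1\ge v_2\ge\cdots$ obtained by sorting the numbers $\E\{(\Omega^i_{j,l})^2+(\Omega^i_{k,l})^2\}$, $l\notin\{j,k\}$. Set
\[
\eps=\frac1m\Big(\sqrt{\frac{\log p}n}+\frac{\log p}n\Big),\qquad
B(v)=\sum_l\min(v_l,\eps),\qquad s(v)=\#\{l:v_l>\eps\}.
\]

\begin{assumption}\label{a2}
$s(v)+1\le c_0m$, for a sufficiently small constant $c_0$.
\end{assumption}

Assumption~\ref{a2} limits only the number of edges at $j$ and $k$ whose mean square exceeds $\eps$. There may be many more than $m$ weaker random effects, and the rest of the graph is unrestricted. We impose no minimum signal or incoherence condition. If the shared graph has degree at most $s$, then $s(v)\le2s$ and $B(v)\le2s\eps$.

\begin{theorem}[Upper bound]\label{t1}
Under Assumptions~\ref{a1} and \ref{a2}, for all $n\ge1$,
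\[
\E|\hat b_{j,k}-b_{j,k}|\le C\Big\{\frac{\tau_{j,k}}{\sqrt n}+\frac1{\sqrt{nm}}+B(v)\Big\}.
\]
\end{theorem}

The main step is Proposition~\ref{p1} in Appendix~\ref{app:sel}, which bounds the total mean square of the edges that selection misses. The usual restricted eigenvalue argument is unavailable, because for $m\ll s\log p$ each subject's data contain nearly collinear sets of $s$ columns. We instead show that a \emph{sum} of $d$ single-node gains fluctuates like $\sqrt d$, although it involves correlated columns and temporally dependent rows.

The next result shows that every term in Theorem~\ref{t1} is necessary. For a class $\mathcal P$ of laws, let $\mathcal R(\mathcal P)=\inf_{\tilde b}\sup_{\mathcal P}\E|\tilde b-b_{1,2}|$, with the infimum over all estimators. Let $\mathcal P(v,\tau)$ contain the laws satisfying Assumption~\ref{a1} for which $\tau_{1,2}\le\tau$ and the profile of $(1,2)$ is entrywise at most $v$.

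\begin{theorem}[Lower bounds]\label{t2}
Let $n,m\ge1$, $0<\nu<1/2$ and $0\le\tau\le1$.
\begin{enumerate}
\item[(a)] For every nonnegative nonincreasing sequence $v$ with $v_l=0$ for $l>p^\nu$,
\[
\mathcal R\{\mathcal P(v,\tau)\}\ge c\min\Big\{1,\ \frac{\tau}{\sqrt n}+\frac1{\sqrt{nm}}+B(v)\Big\}.
\]
\item[(b)] Let $2\le s\le p-1$. Over the laws satisfying Assumption~\ref{a1} under which each subject's own graph has degree at most $s$, the minimax risk is at least
\[
c\min\Big\{1,\ \frac sm\log\Big(1+\frac p{ns^2}\Big)\Big\}.
\]
\end{enumerate}
Both bounds hold even if all $R^{i,a}=I_m$ and the population graph is known to have at most one edge.
\end{theorem}

The construction adapts the single-graph lower bound of Ren et al.\ (2015) by giving each subject independent random signs. The level $\eps$ is the familiar threshold for detecting a variable shared by many tasks (compare Kolar et al., 2011). Part (b) shows that the gain comes from sharing edges, and not from averaging alone. If the subjects' graphs are unrelated and $ns^2\le p^{1-\delta}$ for a fixed $\delta>0$, no method improves on the two-stage bias $s\log p/m$.

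\begin{corollary}\label{c1}
Let $\mathcal S(s,\tau)$ contain the laws satisfying Assumption~\ref{a1} whose shared graph has degree at most $s$ and for which $\tau_{1,2}\le\tau\le1$. If $2\le s\le p^\nu$ with $\nu<1/2$, and $2s+1\le c_0m$, then
\[
\mathcal R\{\mathcal S(s,\tau)\}\asymp\min\Big\{1,\ \frac{\tau}{\sqrt n}+\frac1{\sqrt{nm}}+\frac sm\Big(\sqrt{\frac{\log p}n}+\frac{\log p}n\Big)\Big\}.
\]
The lower bound holds for every $m$.
\end{corollary}

For $n=1$ and $\tau=0$ this is the rate of Ren et al.\ (2015). For $n=O(\log p)$ the last term has the order of the remainder in Ren et al.\ (2019). For larger $n$ it is smaller by the factor $\sqrt{\log p/n}$.

\subsection{Inference and recovery of the population network}

\begin{theorem}[Asymptotic normality]\label{t3}
Consider a sequence of models satisfying Assumptions~\ref{a1} and \ref{a2} with $n\to\infty$, and put $\sigma=\tau_{j,k}+m^{-1/2}$. Suppose that
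\[
\sqrt n\,B(v)=o(\sigma),\qquad \E|b^i_{j,k}-b_{j,k}|^3=o(\sqrt n\,\sigma^3).
\]
Then $\sqrt n(\hat b_{j,k}-b_{j,k})/\hat V_{j,k}^{1/2}\to \mathrm N(0,1)$ in distribution, and $\hat V_{j,k}\asymp\sigma^2$ with probability tending to one. If also $m\tau_{j,k}^2\to\infty$, then
\[
\hat b_{j,k}=\frac1n\sum_{i=1}^nb^i_{j,k}+o_p(\tau_{j,k}/\sqrt n).
\]
\end{theorem}

The third moment condition holds if $n\tau_{j,k}^2\to\infty$ or if the random effect has bounded kurtosis. For a shared graph of degree $s$ and $n\ge\log p$, the first condition follows from
\[
s\sqrt{\log p}=o\big(m\tau_{j,k}+\sqrt m\big),
\]
which does not involve $n$. When $\tau_{j,k}\asymp1$, scans of length $m\gg s\sqrt{\log p}$ are thus asymptotically as good as observing every $b^i_{j,k}$ without error. Applying the theorem to two independent groups justifies the usual two-sample test for a difference in connectivity.

For the whole network, shorter scans suffice. Let $\check b_{j,k}$ be the average of the $\hat b^i_{j,k}$ after each is clipped to $[-H,H]$, where $H=\sqrt{n/\log p}$.

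\begin{theorem}[Maximum norm bound]\label{t4}
Suppose Assumption~\ref{a1} holds and the shared graph has degree at most $s$, where $1\le s\le c_0m$. With probability at least $1-C/p$,
\[
\max_{j\ne k}|\check b_{j,k}-b_{j,k}|\le C\sqrt{\log p/n}.
\]
\end{theorem}

This is the rate for estimating of order $p$ means from $n$ direct observations. Thresholding at the level of the bound recovers the population graph whenever its nonzero weights exceed twice that level.

\begin{remark}\label{rem:single}
Suppose each subject has only one run, with arbitrary temporal covariance. Use half of the subjects for selection and the other half for least squares. Theorems~\ref{t1} and \ref{t3} then hold with $n$ the size of each half and with $B(v)+s(v)/n$ in place of $B(v)$. The proof is in Appendix~\ref{app:upper}.
\end{remark}

\subsection{Identification}

The requirement that the scan length be at least of order $s$ cannot be removed, even with infinitely many subjects.

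\begin{theorem}[Identification threshold]\label{t5}
Suppose each subject contributes $N\ge1$ observations that are independent $\mathrm N(0,\Sigma^i)$ given $\Sigma^i$. Consider the laws satisfying Assumption~\ref{a1} whose shared graph has degree at most $s\le p-1$.
\begin{enumerate}
\item[(a)] If $N>s$, the distribution of the data determines every $b_{j,k}$.
\item[(b)] If $N<s$, two such laws give the same distribution of the data, although the population graph is empty under one and is the single edge $\{1,2\}$ under the other. Both laws can be supported in any given neighborhood of the identity matrix.
\end{enumerate}
\end{theorem}

It is well understood in panel data that unit-level regressions need at least as many periods as random coefficients (Chamberlain, 1992; Graham and Powell, 2012). Part (b) shows that neither joint Gaussianity nor sparsity of the population graph offers a way around this. Taking $s=p-1$ gives the setting of dense random effects with more covariates than observations per subject. There, any test of $b_{1,2}=0$ that is valid over the joint model has power at most its level against some fixed alternative, for every $n$. The guarantees of Yue et al.\ (2024) in that setting therefore depend on their conditional mean assumption in an essential way.

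\section{Discussion}\label{sec:disc}

For a shared sparse graph, three scan lengths matter. Below $s$, the population network is not identified. At a constant multiple of $s$, it can be estimated at the rate $\sqrt{\log p/n}$ in the maximum norm. At order $s\sqrt{\log p}$, single edges with $\tau\asymp1$ can be estimated at the root-$n$ rate. By Corollary~\ref{c1}, this last length also minimizes the order of the risk when the total scan time $nm$ is fixed and $n\ge\log p$.

Our assumptions and those of Yue et al.\ (2024) are not nested. Their conditional mean assumption permits many strong random effects, while we allow arbitrary dependence between the random effects and the signals. Our proofs use Gaussianity and the separability of temporal and spatial covariance. We have not optimized the constants or studied the method numerically. We also leave open the exact rate for $s\ge\sqrt p$, the boundary case $N=s$ in Theorem~\ref{t5}, and the best accuracy when more than order $m$ edges at a node are strong.

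\appendix

\section{Accuracy of pooled forward regression}\label{app:sel}

Fix a node $j$. Throughout this appendix we condition on the latent matrices. For $S\subseteq[p]\setminus\{j\}$ and $u>0$, put
\[
\mu_j(S)=\frac1n\sum_{i=1}^n\sum_{l\notin S\cup\{j\}}(\Omega^i_{j,l})^2,\qquad
\eps(u)=\frac1m\Big(\sqrt{\frac un}+\frac un\Big).
\]

\begin{proposition}\label{p1}
Suppose Assumption~\ref{a1} holds, $1\le s\le c_0m$, and $S^*\subseteq[p]\setminus\{j\}$ has at most $s$ elements. For every $u\ge\log p$, with probability at least $1-e^{-u}$,
\[
\mu_j(\hat S_j)\le C\{\mu_j(S^*)+s\eps(u)\}.
\]
Consequently $\E\mu_j(\hat S_j)\le C\{\mu_j(S^*)+s\eps\}$.
\end{proposition}

Since $c_0$ is small, we may assume that $m$ exceeds any given constant.

\subsection{Two lemmas}

For a positive definite matrix $W$, write $W_{j|S}=W_{j,j}-W_{j,S}W_{S,S}^{-1}W_{S,j}$. Thus $\|P_S^\perp Y_j\|^2=(Y^\top Y)_{j|S}$. Let $S$ and $T\neq\emptyset$ be disjoint subsets of $[p]\setminus\{j\}$, and let $\mathcal U$ be a partition of $T$. Define
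\[
\phi(W)=\sum_{U\in\mathcal U}\log\frac{W_{j|S}}{W_{j|S\cup U}}\ \ge0 .
\]
This function is invariant to rescaling $W$ and depends only on the submatrix indexed by $A=\{j\}\cup S\cup T$. We will use the partition with one block and the partition into singletons.

\begin{lemma}\label{l1}
Suppose the eigenvalues of $W_{A,A}$ lie in $[1/\Lambda,\Lambda]$. Let $\tilde W$ be the Schur complement of $W_{S,S}$ in $W_{A,A}$, and let $y=\tilde W_{T,j}$. For every partition, with constants depending only on $\Lambda$,
\[
\phi(W)\asymp\|y\|^2\le\Lambda^2,\qquad |d\phi|\le C\sqrt{\phi(W)}\,\|dW\|_F .
\]
\end{lemma}

\begin{proof}
The eigenvalues of $\tilde W$ also lie in $[1/\Lambda,\Lambda]$, so $\|y\|\le\Lambda$. We have $\phi=-\sum_U\log(1-\rho_U)$, where
\[
\rho_U=y_U^\top\tilde W_{U,U}^{-1}y_U/\tilde W_{j,j}\asymp\|y_U\|^2,\qquad 1-\rho_U\ge\Lambda^{-2}.
\]
This proves the first claim. With $\gamma_U=\tilde W_{U,U}^{-1}y_U$,
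\[
\tilde W_{j,j}\,d\rho_U=2\gamma_U^\top dy_U-\gamma_U^\top(d\tilde W_{U,U})\gamma_U-\rho_U\,d\tilde W_{j,j}.
\]
Summing over $U$ and using Cauchy--Schwarz gives $|d\phi|\le C(\|y\|+\|y\|^2)\|d\tilde W\|_F\le C\|y\|\|d\tilde W\|_F$. Finally, $d\tilde W=\Pi^\top(dW_{A,A})\Pi$, where $\Pi$ has the two blocks $I$ and $-W_{S,S}^{-1}W_{S,A\setminus S}$. Since $\|\Pi\|\le1+\Lambda^2$, the second claim follows.
\end{proof}

In particular, the values of $\phi(\Sigma^i)$ for different partitions of $T$ are comparable. Also, for $U=[p]\setminus(S\cup\{j\})$ we have $1/\Sigma^i_{j|S}=\Omega^i_{j|U}$. Applying the lemma to $\Omega^i$, with an empty conditioning set and the single block $U$, gives
\begin{equation}\label{eq:F}
F(S):=\frac1n\sum_{i=1}^n\log\big(\Sigma^i_{j|S}\,\Omega^i_{j,j}\big)\asymp\mu_j(S).
\end{equation}

\begin{lemma}\label{l2}
Let $Y\sim\mathrm{MN}(0,R,\Sigma)$ have $m$ rows, with the eigenvalues of $R$ and $\Sigma$ in $[1/M,M]$. There are numbers $\kappa_t(R)$, not depending on $\Sigma$, such that
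\[
\E\log\|P_S^\perp Y_j\|^2=\log\Sigma_{j|S}+\kappa_{|S|}(R)\qquad(|S|<m).
\]
Suppose $|A|\le m/16$, and put $g=m\phi(Y^\top Y)$, $X=g-\E g$ and $\Delta=|T|+m\phi(\Sigma)$. For $0\le\lambda\le c$,
\[
\log\E e^{-\lambda X}\le C\lambda^2\Delta .
\]
For the partition with one block, also $\log\E e^{\lambda X}\le C\lambda^2\Delta$.
\end{lemma}

\begin{proof}
\emph{Step 1: moments.} Let $z_0,z_1,\dots$ be independent $\mathrm N(0,R)$ vectors, and let $D_t$ be the squared distance from $z_0$ to the span of $z_1,\dots,z_t$. Regressing $Y_j$ on $Y_S$ shows that $\|P_S^\perp Y_j\|^2$ has the law of $\Sigma_{j|S}D_{|S|}$. The first claim follows with $\kappa_t=\E\log D_t$.

The map $R^{-1/2}$ changes squared distances by a factor in $[1/M,M]$. Hence $D_t$ lies between $M^{-1}$ and $M$ times a $\chi^2_{m-t}$ variable. Moreover, $D_t-D_{t+1}$ is the square of the inner product of $z_0$ with an independent unit vector. By Cauchy--Schwarz, for $t\le m/16$,
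\[
0\le\kappa_t-\kappa_{t+1}\le\E\frac{D_t-D_{t+1}}{D_{t+1}}\le\frac Cm .
\]
Together with Lemma~\ref{l1}, this gives $\E g\le C\Delta$ and $1\le\Delta\le Cm$.

For one block, Cauchy--Schwarz and the moments of the $\chi^2$ distribution give
\begin{equation}\label{eq:crude}
\E e^{g/16}\le C^m\Big\{\E(\chi^2_m)^{m/8}\ \E(\chi^2_{m-|S|-|T|})^{-m/8}\Big\}^{1/2}\le e^{Cm}.
\end{equation}
It follows that $(\E g^8)^{1/8}\le Cm$ for one block, and $(\E g^8)^{1/8}\le Cm^2$ for any partition.

\emph{Step 2: a Lipschitz approximation.} Write $Y_A=R^{1/2}Z\Sigma_{A,A}^{1/2}$ and regard $g$ as a function of the standard Gaussian matrix $Z$. Let $\mathcal G$ be the set on which all singular values of $Z$ lie in $[\sqrt m/2,3\sqrt m/2]$. These singular values lie within $\sqrt{|A|}+t$ of $\sqrt m$ with probability at least $1-2e^{-t^2/2}$ (Davidson and Szarek, 2001, Theorem II.13). Thus $\Pr(\mathcal G^c)\le2e^{-m/32}$.

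Within Frobenius distance $\sqrt m/4$ of $\mathcal G$, the matrix $W=Y_A^\top Y_A/m$ satisfies Lemma~\ref{l1} with $\Lambda=16M^2$, and $\|dW\|_F\le C\|dZ\|_F/\sqrt m$. On this neighborhood, therefore, $g\le Cm$ and $|dg|\le C\sqrt g\,\|dZ\|_F$. It follows that $\sqrt g$ is $C$-Lipschitz on $\mathcal G$. For two points within distance $\sqrt m/4$, integrate along the segment joining them. For two points farther apart, use $0\le\sqrt g\le C\sqrt m$.

Extend $\sqrt g$ from $\mathcal G$ to a nonnegative $C$-Lipschitz function $f$ on the whole space. Let $a$ be a median of $f$, and put $\Xi=|f-a|$. Gaussian concentration gives $\Pr(\Xi>t)\le2e^{-ct^2}$. Markov's inequality and $\Pr(\mathcal G^c)<1/4$ give $a^2\le4\E g\le C\Delta$.

\emph{Step 3: exponential moments.} On $\mathcal G$ we have $|g-a^2|\le2a\Xi+\Xi^2$. Also $\E\{(g-a^2)^2;\mathcal G^c\}\le Cm^4e^{-m/64}\le C$. Thus $|\E g-a^2|\le C\sqrt\Delta$. On $\mathcal G$, for any $\delta>0$, we obtain
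\[
|X|\le C\sqrt\Delta(1+\Xi)+\Xi^2,\qquad
\lambda|X|\le(\lambda+\delta)\Xi^2+C_\delta(1+\lambda^2\Delta).
\]
Fix $\delta$ small and take $\lambda\le c$. Then $\E(X^2e^{\lambda|X|};\mathcal G)\le C\Delta e^{C\lambda^2\Delta}$.

Off $\mathcal G$ we treat the two signs separately. Since $(-X)_+\le\E g\le Cm$,
\[
\E\{X^2e^{\lambda(-X)_+};\mathcal G^c\}\le Cm^4e^{C\lambda m-m/64}\le C .
\]
For one block, $X_+\le g$, and \eqref{eq:crude} with Jensen's inequality gives $\E e^{4\lambda g}\le e^{C\lambda m}$. H\"older's inequality with exponents $4,4,2$ then gives the same bound for $\E(X^2e^{\lambda X_+};\mathcal G^c)$. Using $e^x\le1+x+x^2e^{x_+}$ and $\E X=0$, each of the two moment generating functions is at most $1+C\lambda^2\Delta e^{C\lambda^2\Delta}\le e^{2C\lambda^2\Delta}$.
\end{proof}

\subsection{Proof of Proposition~\ref{p1}}

Write $\mu=\mu_j$ and
\[
Q(S)=\frac1n\sum_{i=1}^n\big\{\log\|P_S^\perp Y_j^{i,1}\|^2-\kappa_{|S|}(R^{i,1})\big\}.
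\]
The centering depends only on $|S|$, so each step of the algorithm minimizes $Q(S_t\cup\{l\})$.

\emph{Step 1: uniform bounds.} Let $d\ge1$ be an integer with $2d+1\le m/16$, and let $|S|,|T|\le d$. Put
\[
\hat\phi=\sum_{U\in\mathcal U}\{Q(S)-Q(S\cup U)\},\qquad
\bar\phi=\sum_{U\in\mathcal U}\{F(S)-F(S\cup U)\}.
\]
Then $\hat\phi-\bar\phi=(nm)^{-1}\sum_iX_i$, where the $X_i$ are independent and as in Lemma~\ref{l2}, and $\sum_i\Delta_i\le n(d+m\bar\phi)$. By Chernoff's bound, each one-sided deviation covered by that lemma exceeds
\[
C\lambda\Big(\frac dm+\bar\phi\Big)+\frac{4du}{nm\lambda}
\]
with probability at most $e^{-4du}$. Take $\lambda=\min(c,\sqrt{u/n})$ with $c$ small. The display is then at most $\bar\phi/2+Cd\eps(u)$.

There are at most $p^{2d}$ pairs $(S,T)$, and $2p^{2d}e^{-4du}\le e^{-u}$. Use the upper deviation bound for one block and the lower deviation bound for singletons. By Lemma~\ref{l1}, the value of $\bar\phi$ for singletons is at least $c\{F(S)-F(S\cup T)\}$. Together with \eqref{eq:F}, this shows that with probability at least $1-e^{-u}$, for all these pairs,
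\begin{align}
Q(S)-Q(S\cup T)&\le C_1\{\mu(S)+d\eps(u)\},\label{eq:A}\\
\sum_{l\in T}\{Q(S)-Q(S\cup\{l\})\}&\ge\mu(S)/C_1-C_1\{\mu(S\cup T)+d\eps(u)\}.\label{eq:B}
\end{align}
Here $C_1\ge1$ does not depend on $d$. Inequality \eqref{eq:B} is a sample version of the weak submodularity of Das and Kempe (2011).

Choose integers $J$ and $K$ with $\eta:=2^{-J}\le1/(8C_1^2)$ and $K>8C_1^2$. Set $d=K(J+1)s$, which is admissible when $c_0$ is small. If $d\ge p-1$, the algorithm selects every node and $\mu(\hat S_j)=0$. Otherwise it runs for at least $d$ steps, and we argue on the event above.

\emph{Step 2: halving the missed mass.} Suppose $T$ is disjoint from $S_t$ and, for some $x>0$,
\[
\mu(S_t)\le x,\qquad\mu(S_t\cup T)\le\eta x,\qquad d\eps(u)\le\eta x,\qquad t':=t+K|T|\le d .
\]
We claim that $\mu(S_{t'})\le x/2$. This is clear if $T$ is empty. Otherwise, suppose it fails. Since $\mu$ decreases along the path, $\mu(S_a)>x/2$ for $t\le a<t'$, and in particular $T\setminus S_a\ne\emptyset$. For the pair $(S_a,T\setminus S_a)$, the right side of \eqref{eq:B} is at least $x/(2C_1)-2C_1\eta x\ge x/(4C_1)$. The greedy choice therefore gains at least $x/(4C_1|T|)$ at each of these steps. The total gain is at least $Kx/(4C_1)>2C_1x$, which contradicts \eqref{eq:A}.

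\emph{Step 3: counting steps.} We show that all the necessary halvings fit into $d$ steps. A bound of order $s$ on the number of steps was obtained for orthogonal matching pursuit by Zhang (2011); here it follows from a telescoping sum.

Order the nodes $l\ne j$ by decreasing $n^{-1}\sum_i(\Omega^i_{j,l})^2$. Let $\tail(r)$ be the sum of these values over all but the first $r$ nodes. Define
\[
\ell(x)=\min\{r\ge0:\tail(r)\le x\},\qquad x_h=2^h\eta^{-1}\{\mu(S^*)+d\eps(u)\},\quad h\in\mathbb Z .
\]
Since $\tail(s)\le\mu(S^*)$, we have $\ell(x_h)\le s$ for all $h\ge-J$. Choose $h_0\ge0$ with $x_{h_0}\ge\mu(\emptyset)$, and consider phases $h=h_0,h_0-1,\dots,0$.

Suppose phase $h$ starts at a time $t$ with $\mu(S_t)\le x_h$. Let $r=\ell(\eta x_h)$, and let $T$ consist of those among the first $r$ nodes that are not in $S_t$. Then $\mu(S_t\cup T)\le\eta x_h$. The total value of the nodes in $T$ is at most $\mu(S_t)\le x_h$. It is at least $\tail(r-|T|)-\tail(r)$, the sum of the $|T|$ smallest values among the first $r$. Hence $\tail(r-|T|)\le2x_h$, and so
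\[
|T|\le\ell(x_{h-J})-\ell(x_{h+1}).
\]
These upper bounds are nonnegative, and their sum over $0\le h\le h_0$ is at most $\sum_{h=-J}^0\ell(x_h)\le(J+1)s$. Giving $K|T|$ steps to each phase therefore uses at most $d$ steps in all. By Step 2, phase $h$ ends with $\mu\le x_{h-1}$. Thus $\mu(\hat S_j)\le\mu(S_d)\le x_{-1}$, which is the first claim. The second follows by integrating over $u$, since $\eps(u)\le\eps\,u/\log p$ for $u\ge\log p$. \qed

\section{Proofs of the upper bounds}\label{app:upper}

Fix $(j,k)$ and drop it from the notation. Let $\mathcal F$ be generated by the latent matrices and the first runs. Put $T=T_{j,k}$, $U=[p]\setminus(T\cup\{j,k\})$, and
\[
\mu^i=\sum_{l\in U}\{(\Omega^i_{j,l})^2+(\Omega^i_{k,l})^2\}\le2M^2 .
\]
These are $\mathcal F$-measurable, and $n^{-1}\sum_i\mu^i\le\mu_j(\hat S_j)+\mu_k(\hat S_k)$.

\begin{lemma}\label{l3}
Suppose Assumption~\ref{a1} holds and $m\ge1/c_0$. Then
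\[
\hat b^i=b^i+\omega_i\xi_i+\delta_i,\qquad|\delta_i|\le C\mu^i(1+|\xi_i|),
\]
where $\omega_i\asymp1$ is a function of $\Omega^i$. Given $\mathcal F$, the $\xi_i$ are independent, and the law of $\xi_i$ depends only on $R^{i,2}$. This law has mean zero, variance of order $1/m$, and fourth moment at most $C/m^2$. If Assumption~\ref{a2} also holds, then $\E\,n^{-1}\sum_i\mu^i\le CB(v)$.
\end{lemma}

\begin{proof}
Condition on $\mathcal F$ and omit $i$. Let $A=\{j,k\}$. The inverse of the conditional covariance of the nodes in $A$ given those in $T$ is
\[
G=\Omega_{A,A}-\Omega_{A,U}\Omega_{U,U}^{-1}\Omega_{U,A},\qquad\text{so}\qquad\|G-\Omega_{A,A}\|\le M\mu^i .
\]
The population coefficient of node $k$ in the regression of node $j$ on $T\cup\{k\}$ is $\beta(G)=-G_{j,k}/G_{j,j}$. Also
\[
\omega(G):=(\Sigma_{j|T\cup\{k\}}/\Sigma_{k|T})^{1/2}=\sqrt{\det G}/G_{j,j}.
\]
Regress $Y_k$ on $Y_T$, and $Y_j$ on $Y_{T\cup\{k\}}$, at the population level. The Frisch--Waugh formula then gives $\hat b^i=\beta(G)+\omega(G)\xi$ with $\xi=\langle w,z_0\rangle/\|w\|^2$. Here $z_0,\dots,z_{q+1}$ are independent $\mathrm N(0,R^{i,2})$ vectors, and $w$ is the residual of $z_{q+1}$ after projection on $z_1,\dots,z_q$. Since $q$ is not random, the law of $\xi$ depends only on $R^{i,2}$.

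Given $w$, the variable $\xi$ is centered normal with variance of order $\|w\|^{-2}$. Moreover, $\|w\|^2$ is within a factor $M$ of a $\chi^2_{m-q}$ variable, and $m-q\ge m/2$. This gives the moment bounds. The functions $\beta$ and $\omega$ are Lipschitz on the convex set of symmetric $2\times2$ matrices with eigenvalues in $[1/M,M]$. Since $\beta(\Omega_{A,A})=b^i$, the expansion follows with $\omega_i=\omega(\Omega^i_{A,A})$.

If $s(v)=0$, then $\E\mu^i\le\sum_lv_l=B(v)$. Otherwise, let $S^\circ$ be the set of the $s(v)$ nodes whose profile values exceed $\eps$. Apply Proposition~\ref{p1} at node $j$ with $S^*=S^\circ\cup\{k\}$, and at node $k$ with $S^*=S^\circ\cup\{j\}$. Averaging over the latent matrices gives
\[
\E\frac1n\sum_i\mu^i\le C\Big\{\sum_{l>s(v)}v_l+(s(v)+1)\eps\Big\}\le2CB(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t1} and \ref{t3}]
By Lemma~\ref{l3}, the variables $X_i=b^i-b+\omega_i\xi_i$ are independent and identically distributed. They have mean zero and variance $V=\tau^2+\E\omega_i^2\xi_i^2\asymp\sigma^2$. Furthermore,
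\[
\hat b-b=\frac1n\sum_iX_i+\frac1n\sum_i\delta_i,\qquad\E\frac1n\sum_i|\delta_i|\le CB(v).
\]
Theorem~\ref{t1} follows.

Under the conditions of Theorem~\ref{t3}, $\E|X_i|^3=o(\sqrt n\,V^{3/2})$. By Lyapunov's theorem, $\sum_iX_i/\sqrt{nV}\to\mathrm N(0,1)$. The same condition gives $\sum_iX_i^2/(nV)\to1$ in probability, by the von Bahr--Esseen inequality with exponent $3/2$. In addition,
\[
\Big(\sum_i\delta_i^2\Big)^{1/2}\le\sum_i|\delta_i|=o_p(\sqrt{nV}).
\]
So the $\delta_i$ change the sample mean by $o_p(\sqrt{V/n})$ and the sample standard deviation by $o_p(\sqrt V)$. This proves $\hat V/V\to1$ and the normal limit. The last claim holds because $n^{-1}\sum_i\omega_i\xi_i=O_p\{(nm)^{-1/2}\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
If $n<\log p$, the bound is trivial because $H<1$ and $|b_{j,k}|\le M^2$. Otherwise $s\eps\le C/H$. Apply Proposition~\ref{p1} at every node, with $u=2\log p$ and $S^*$ the node's neighborhood in the shared graph. With probability at least $1-1/p$, we get $n^{-1}\sum_i\mu^i\le C/H$ for all pairs.

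Given $\mathcal F$, the $\hat b^i$ are independent, with means $b^i+O(\mu^i)$ and second moments at most $C$. Clipping changes each conditional mean by at most $C/H$. By Bernstein's inequality, the clipped average is within $C(\sqrt{\log p/n}+H\log p/n)=2C/H$ of its conditional mean with probability at least $1-p^{-3}$. By Hoeffding's inequality, $n^{-1}\sum_ib^i$ is within $C/H$ of $b$ with the same probability. A union bound over pairs completes the proof.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:single}]
Let $\mathcal F$ be generated by all latent matrices and the data of the selection half. The expansion in Lemma~\ref{l3} is unchanged, so it suffices to bound $\E\mu^i$ for a subject in the other half.

For $D\subseteq S^\circ$, put $\mu^i(D)=\sum_{l\in D}\{(\Omega^i_{j,l})^2+(\Omega^i_{k,l})^2\}$ and $v(D)=\E\mu^i(D)$. Since $e^{-x}\le1-x/2$ on $[0,1]$, we have $\E\exp[\{v(D)/2-\mu^i(D)\}/(2M^2)]\le1$. Multiplying over the selection half and summing over the $2^{s(v)}$ sets $D$ gives, by Jensen's inequality,
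\[
\E\max_D\Big\{\frac{v(D)}2-\frac1n\sum_i\mu^i(D)\Big\}\le\frac{2M^2s(v)\log2}{n}.
\]
Take $D=U\cap S^\circ$ and use the bound of Lemma~\ref{l3} on the selection half. This gives $\E v(U\cap S^\circ)\le C\{B(v)+s(v)/n\}$. For a subject in the other half, $\Omega^i$ is independent of $U$, so $\E\mu^i\le\E v(U\cap S^\circ)+B(v)$.
\end{proof}

\section{Proofs of the lower bounds}

\begin{proof}[Proof of Theorem~\ref{t2}]
Take $R^{i,a}=I_m$ and put $N=2m$. Let $e_1,\dots,e_p$ be the coordinate vectors. We use Le Cam's method in the following form. Suppose $P_0$ and $P_1$ are mixtures of data distributions from the class, that $b_{1,2}$ is constant within each mixture, and that the two values differ by $\delta$. If $\int dP_1^2/dP_0\le e^{1/4}$, the total variation distance is below $1/2$ and the minimax risk is at least $\delta/4$.

Let $L_\Sigma$ be the likelihood ratio of $N$ observations from $\mathrm N(0,\Sigma)$ with respect to $\mathrm N(0,I)$. For $\|\Sigma-I\|,\|\Sigma'-I\|\le1/2$, a Gaussian integral gives
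\begin{equation}\label{eq:det}
\E_I(L_\Sigma L_{\Sigma'})=\det\{I-(\Sigma-I)(\Sigma'-I)\}^{-N/2}.
\end{equation}

\emph{The first two terms.} Put $E=e_1e_2^\top+e_2e_1^\top$. Let $\Omega^i=I-\zeta_i\tau E/2$, where $\zeta_i=\pm1$ equals $1$ with probability $1/2$ under $P_0$ and $1/2+1/(4\sqrt n)$ under $P_1$. Even if the signs are observed, the integral is $\{1+1/(4n)\}^n\le e^{1/4}$. Here $\delta=\tau/(4\sqrt n)$.

Next compare $\Sigma^i\equiv I$ with $\Sigma^i\equiv I+aE$, where $a^2=1/(8Nn)$. By \eqref{eq:det}, the integral is $(1-a^2)^{-Nn}\le e^{1/4}$, and $\delta=a$. All these laws have profile zero and belong to $\mathcal P(v,\tau)$.

\emph{The third term.} Let $r=\lfloor p^\nu\rfloor$ and $t=\log\{1+(p-2)/(4r^2)\}\asymp\log p$. Let $z>0$ solve $2n\min(z,z^2)=t$, so that $z/N\asymp\eps$. Put
\[
a_l^2=\gamma\min(v_l,z/N),\qquad\rho=\sum_{l\le r}a_l^2,
\]
where $\gamma$ is the largest number in $(0,1/2]$ for which $\rho\le1/8$. Then $\rho\asymp\min\{1,B(v)\}$.

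Let $f=(e_1+e_2)/\sqrt2$. For an injection $\iota:[r]\to\{3,\dots,p\}$ and independent uniform signs $\zeta_{i,l}$, define
\[
\theta_i=\sum_{l\le r}a_l\zeta_{i,l}e_{\iota(l)},\qquad\Sigma^i=I+f\theta_i^\top+\theta_if^\top .
\]
The eigenvalues of $\Sigma^i$ are $1$ and $1\pm\sqrt\rho$, and
\[
\Omega^i=I+\frac{\rho ff^\top+\theta_i\theta_i^\top-f\theta_i^\top-\theta_if^\top}{1-\rho}.
\]
Every subject therefore has $b^i_{1,2}=-\rho/(2-\rho)$. The profile is $a_l^2/(1-\rho)^2\le v_l$. The diagonal of $\Omega^i$ does not depend on the signs, and every off-diagonal entry other than $\Omega^i_{1,2}=\Omega^i_{2,1}$ has mean zero. Thus each $\iota$ defines a law in $\mathcal P(v,\tau)$ whose population graph has at most one edge.

Let $P_1$ be the mixture over a uniformly random $\iota$, common to all subjects, and let $P_0$ correspond to $\Sigma^i\equiv I$. For two vectors $\theta,\theta'$ as above, $(\Sigma-I)(\Sigma'-I)=\langle\theta,\theta'\rangle ff^\top+\theta\theta'^\top$. So \eqref{eq:det} equals $(1-w)^{-N}$ with $w=\langle\theta,\theta'\rangle$, and
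\[
\int dP_1^2/dP_0=\E_{\iota,\iota'}\,\psi^n,\qquad\psi=\E_{\zeta,\zeta'}(1-w)^{-N}.
\]

Let $J$ be the number of nodes common to the ranges of $\iota$ and $\iota'$. Given the injections, $w$ is a sum of $J$ independent signs with nonnegative coefficients. Each coefficient is at most $z/N$, and their sum is at most $\rho$. Since $-\log(1-w)\le2|w|$, we always have $\psi\le e^{2zJ}$.

If $z\le1$, we can do better. The variance $\varsigma^2$ of $w$ satisfies $\varsigma^2\le Jz^2/N^2$ and $4N\varsigma^2\le4\rho z\le1/2$. Use $-\log(1-w)\le w+w^2$, Cauchy--Schwarz, and the sub-Gaussian bounds for sums of signs:
\[
\psi\le(\E e^{2Nw})^{1/2}(\E e^{2Nw^2})^{1/2}\le e^{N^2\varsigma^2}(1-4N\varsigma^2)^{-1/4}\le e^{2N^2\varsigma^2}\le e^{2z^2J}.
\]
In either case $\psi^n\le e^{tJ}$. The moment generating function of the hypergeometric variable $J$ is at most that of the corresponding binomial (Hoeffding, 1963, Theorem 4). Hence
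\[
\E e^{tJ}\le\exp\{r^2(e^t-1)/(p-2)\}=e^{1/4}.
\]
The risk is therefore at least $\rho/8$. Taking the largest of the three bounds proves (a).

For (b), use the same construction with $r=s-1$, $2z=\log\{1+(p-2)/(4nr^2)\}$ and $a_l^2=\min\{z/N,1/(8r)\}$, but draw $\iota$ independently for each subject. Each subject's graph is a clique on $s+1$ nodes. The integral is now $(\E\psi)^n\le(\E e^{2zJ})^n\le e^{1/4}$, and $\rho=\min(rz/N,1/8)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
The upper bound follows from Theorem~\ref{t1}, or from the estimator $0$ when the rate exceeds one. For the lower bound, take $v_l=1$ for $l\le s-1$ and $v_l=0$ otherwise. In the proof of Theorem~\ref{t2}(a), the edges of every shared graph then lie within a set of $s+1$ nodes. So all the laws used belong to $\mathcal S(s,\tau)$.
\end{proof}

\section{Proof of Theorem~\ref{t5}}

\emph{Part (a).} For $|S|=s<N$, Step 1 of the proof of Lemma~\ref{l2} shows that $\E\log\|P_S^\perp Y_j\|^2$ equals $\E\log\Sigma^i_{j|S}$ plus a finite constant. By \eqref{eq:F}, its minimizers are exactly the sets that contain the neighborhood of $j$ in the shared graph. Take one such set $S$. Then $b_{j,k}=0$ for $k\notin S$. For $k\in S$, the least squares coefficient from regressing $Y_j$ on $Y_S$ is $b^i_{j,k}$ plus a conditionally centered error. This error is integrable because $\E(\chi^2_{N-s+1})^{-1/2}<\infty$. The mean of the coefficient is therefore $b_{j,k}$.

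\emph{Part (b).} Put $r=N+1\le s$. We use covariance matrices $\operatorname{diag}(\Gamma,I_{p-r-1})$, where $\Gamma$ has size $r+1$. Their shared graph has degree at most $s$. Let $A$ be the submatrix of $\Gamma$ on the nodes $2,\dots,r+1$, and let $y$ be the corresponding part of the first column. Write $b_{l,l'}(\Gamma)$ for the subject-level edges. Then $f(\Gamma):=b_{1,2}(\Gamma)$ is the first coordinate of $A^{-1}y$.

Let $\partial$ be the symmetric $r\times r$ matrix of operators with entries $\partial/\partial A_{l,l}$ on the diagonal and $\frac12\partial/\partial A_{l,l'}$ off it. Set $\mathcal D=\det\partial$. We need two properties of $\mathcal D$.

First, given $\Gamma$, the characteristic function of the data on the first $r+1$ nodes, at $\Theta\in\mathbb R^{N\times(r+1)}$, is $\exp\{-\tr(\Gamma\Theta^\top\Theta)/2\}$. Applying $\mathcal D$ multiplies it by an $r\times r$ minor of $-\Theta^\top\Theta/2$. This matrix has rank at most $N<r$, so
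\begin{equation}\label{eq:kill}
\mathcal D\exp\{-\tr(\Gamma\Theta^\top\Theta)/2\}=0\qquad\text{for every }\Theta .
\end{equation}

Second, Cayley's identity for symmetric matrices (Caracciolo et al., 2013, Theorem 2.2) states that
\[
\mathcal D(\det A)^t=t\Big(t+\frac12\Big)\cdots\Big(t+\frac{r-1}2\Big)(\det A)^{t-1}.
\]
Differentiating at $t=0$ gives $\mathcal D\log\det A=k_r/\det A$, where $k_r=(r-1)!/2^{r-1}>0$. Now apply $\partial$, which commutes with $\mathcal D$. Since $\partial\log\det A=A^{-1}$, we obtain $\mathcal DA^{-1}=-k_rA^{-1}/\det A$. Hence
\begin{equation}\label{eq:eig}
\mathcal Df=-k_rf/\det A .
\end{equation}

Let $\pi_0$ be the uniform density on a small Frobenius ball of symmetric matrices centered at $I$. Let $\chi\ge0$ be a smooth, nonzero, radial function supported in the interior of this ball. Put $g=\mathcal D(\chi f)$. Integration by parts gives $\int g=0$, so $\pi_1=\pi_0+\delta g$ is a probability density for small $\delta>0$. By \eqref{eq:kill} and integration by parts, $\pi_0$ and $\pi_1$ give the data the same characteristic function. By \eqref{eq:eig},
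\[
\int fg=(-1)^r\int\chi f\,\mathcal Df=(-1)^{r+1}k_r\int\frac{\chi f^2}{\det A}\ne0 .
\]

Finally, conjugate $\Gamma$ by a diagonal matrix of signs $\zeta_l$. This preserves Lebesgue measure, $\pi_0$, $\chi$ and $\mathcal D$. It multiplies $b_{l,l'}(\Gamma)$ by $\zeta_l\zeta_{l'}$, and therefore multiplies $g$ by $\zeta_1\zeta_2$. It follows that $\int b_{l,l'}\pi_0=0$ for all $l\ne l'$, and that $\int b_{l,l'}\,g=0$ unless $\{l,l'\}=\{1,2\}$. The population graph is thus empty under $\pi_0$ and is the single edge $\{1,2\}$ under $\pi_1$. \qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Belloni, A., Chernozhukov, V. and Hansen, C. (2014). Inference on treatment effects after selection among high-dimensional controls. \emph{Rev. Econ. Stud.} 81, 608--650.

Caracciolo, S., Sokal, A. D. and Sportiello, A. (2013). Algebraic/combinatorial proofs of Cayley-type identities for derivatives of determinants and pfaffians. \emph{Adv. Appl. Math.} 50, 474--594.

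Chamberlain, G. (1992). Efficiency bounds for semiparametric regression. \emph{Econometrica} 60, 567--596.

Danaher, P., Wang, P. and Witten, D. M. (2014). The joint graphical lasso for inverse covariance estimation across multiple classes. \emph{J. R. Stat. Soc. B} 76, 373--397.

Das, A. and Kempe, D. (2011). Submodular meets spectral: greedy algorithms for subset selection, sparse approximation and dictionary selection. \emph{Proc. ICML}.

Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol. I, 317--366.

Friedman, J., Hastie, T. and Tibshirani, R. (2008). Sparse inverse covariance estimation with the graphical lasso. \emph{Biostatistics} 9, 432--441.

Graham, B. S. and Powell, J. L. (2012). Identification and estimation of average partial effects in ``irregular'' correlated random coefficient panel data models. \emph{Econometrica} 80, 2105--2152.

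Guo, J., Levina, E., Michailidis, G. and Zhu, J. (2011). Joint estimation of multiple graphical models. \emph{Biometrika} 98, 1--15.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.

Kolar, M., Lafferty, J. and Wasserman, L. (2011). Union support recovery in multi-task learning. \emph{J. Mach. Learn. Res.} 12, 2415--2435.

Kolar, M. and Xing, E. P. (2010). Ultra-high dimensional multiple output learning with simultaneous orthogonal matching pursuit: screening approach. \emph{Proc. AISTATS}.

Li, S., Cai, T. T. and Li, H. (2022). Inference for high-dimensional linear mixed-effects models: a quasi-likelihood approach. \emph{J. Amer. Statist. Assoc.} 117, 1835--1846.

Meinshausen, N. and B\"uhlmann, P. (2006). High-dimensional graphs and variable selection with the Lasso. \emph{Ann. Statist.} 34, 1436--1462.

Narayan, M. and Allen, G. I. (2016). Mixed effects models for resampled network statistics improves statistical power to find differences in multi-subject functional connectivity. \emph{Front. Neurosci.} 10, 108.

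Pesaran, M. H. and Smith, R. (1995). Estimating long-run relationships from dynamic heterogeneous panels. \emph{J. Econometrics} 68, 79--113.

Qiu, Y. and Zhou, X.-H. (2022). Inference on multi-level partial correlations based on multi-subject time series data. \emph{J. Amer. Statist. Assoc.} 117, 2268--2282.

Ren, Z., Kang, Y., Fan, Y. and Lv, J. (2019). Tuning-free heterogeneous inference in massive networks. \emph{J. Amer. Statist. Assoc.} 114, 1908--1925. arXiv:1606.03803.

Ren, Z., Sun, T., Zhang, C.-H. and Zhou, H. H. (2015). Asymptotic normality and optimalities in estimation of large Gaussian graphical models. \emph{Ann. Statist.} 43, 991--1026.

Tran, N., Abramenko, O. and Jung, A. (2020). On the sample complexity of graphical model selection from non-stationary samples. \emph{IEEE Trans. Signal Process.} 68, 17--32.

Van Essen, D. C., et al. (2013). The WU-Minn Human Connectome Project: an overview. \emph{NeuroImage} 80, 62--79.

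Yue, K., Lila, E. and Shojaie, A. (2024). Inference for heterogeneous graphical models using doubly high-dimensional linear-mixed models. arXiv:2403.10034.

Zhang, Q., Zheng, Y. and Honorio, J. (2021). Meta learning for support recovery in high-dimensional precision matrix estimation. \emph{Proc. ICML}.

Zhang, T. (2011). Sparse recovery with orthogonal matching pursuit under RIP. \emph{IEEE Trans. Inform. Theory} 57, 6215--6221.
}

\end{document}
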